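\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}

\title[Displaying trees in a normal network]{How hard is it to display a set of phylogenetic trees in a normal network?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\cP$ be a set of rooted binary phylogenetic trees on $n$ leaves. Bordewich, Linz, and Semple showed how to decide, in time $O(n^4|\cP|^2)$, whether some binary normal network displays the trees in $\cP$ and no others. We allow the network to display other trees as well. For any $D$, we decide in time $D^{2+o(1)}|\cP|\,n\log n$ whether $\cP$ is displayed by a binary normal network that displays at most $D$ trees in total. More generally, a normal network that displays $\cP$ and has hybridisation number at most $k$ can be found, if there is one, in time $4^{k+o(k)}|\cP|\,n\log n$. When no other trees are allowed, we obtain the optimal running time $O(n|\cP|)$, for reticulations of any in-degree. Finally, although two trees are always displayed by a normal network, we prove that the corresponding decision problem for three binary trees is NP-complete. Under the Exponential Time Hypothesis, our reduction also shows that the dependence on $D$ and $k$ is best possible up to the constant in the exponent.
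\end{abstract}

\maketitle

\section{Introduction}

When species have hybridised or exchanged genetic material, different parts of their genomes can support different phylogenetic trees. A common way to reconcile such trees is to look for a phylogenetic network that displays all of them. Every further tree displayed by that network is a history for which the data give no direct evidence, and so one would like the network to display few trees in total. Normal networks~\cite{willson10} are well suited to this aim. A normal network is determined by its \emph{display set}, the set of binary trees that it displays~\cite{willson11}. Also, a binary normal network with $k$ reticulations displays exactly $2^k$ trees~\cite{iersel10,willson12}, so that having few reticulations and displaying few trees amount to the same thing. For an overview of the class, see~\cite{francis25}.

Let $\cP$ be a set of rooted binary phylogenetic trees on the same $n$ leaves. Willson~\cite{willson11} gave a polynomial-time algorithm that recovers a regular network, and hence a normal network, from its display set. Bordewich, Linz, and Semple~\cite[Theorem~3.4]{bls} gave an algorithm that decides whether $\cP$ is the display set of a binary normal network, and bounded its running time by $O(n^4|\cP|^2)$. Both results require every displayed tree to be present in the input. Our main result, Theorem~\ref{t:main}, removes this requirement. Given $\cP$ and an integer $D$, we decide in time $D^{2+o(1)}|\cP|\,n\log n$ whether $\cP$ is contained in a display set of size at most $D$ of a binary normal network and, if so, we find such a network whose display set is smallest. Thus the problem is solvable in polynomial time whenever polynomially many trees are missing from the input. The problem solved in~\cite{bls} is the case $D=|\cP|$.

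The same algorithm solves {\sc Minimum Hybridisation} over all normal networks, binary or not, in time $4^{k+o(k)}|\cP|\,n\log n$, where $k$ is the hybridisation number. This number was characterised by cherry-picking sequences in~\cite[Theorem~5.7]{bls}, but we know of no earlier fixed-parameter algorithm for it. The closest algorithms concern the two neighbouring classes. For the larger class of tree-child networks, van Iersel et al.~\cite{iersel22} achieve a dependence on $k$ of $(8k)^k$, which is not polynomial in $2^k$. Moreover, the tree-child and normal optima can be as far apart as $1$ and $n-2$~\cite{bls}. For the smaller class of temporal tree-child networks, Borst et al.~\cite{borst22} achieve $5^k$. Our method also applies to this class, where it replaces $5^k$ by $4^{k+o(k)}$ at the cost of a factor $\log n$.

We next return to the case in which no tree is missing, and show that the display sets of normal networks can be recognised, and the network reconstructed, in time $O(n|\cP|)$ (Theorem~\ref{t:linear}). This is linear in the size of the input and, unlike in~\cite{bls}, the network need not be binary.

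Lastly, we ask what happens if the size of the network is not bounded at all. Every set of trees is displayed by a tree-child network~\cite{linz19}, while the existence of a temporal tree-child network is NP-complete to decide for two trees~\cite{doecker19}. For normal networks, it was shown in~\cite{bls} that a network exists for any two trees but not for any three. As far as we know, the complexity of deciding existence has remained open. We show that the problem is NP-complete for three binary trees (Theorem~\ref{t:hard}). It follows that the dependence on $D$ in our main result cannot be removed unless ${\rm P}={\rm NP}$, and that it cannot be lowered to $D^{o(1)}$ unless the Exponential Time Hypothesis fails.

Several ideas are taken from earlier work. We encode trees by the lineage taxon strings of Zhang et al.~\cite{zhang23}, who used them to construct tree-child networks; Bulteau and Zhang~\cite{bulteau24} used them to prove a hardness result for that class. What we add to this encoding is a condition that captures the absence of shortcuts. The idea of deciding the relative order of two leaves only when they meet in a cherry appears in~\cite{borst22}. Our main algorithm rests on showing that at most $2k$ such decisions matter, and that their positions do not depend on the other decisions. This allows us to use the universal sets of Naor et al.~\cite{naor95}. The linear-time algorithm is a refinement of Willson's rule of passing to maximal child clusters~\cite{willson11}.

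Definitions are collected in Section~\ref{sec:prelim}, and Section~\ref{sec:orderings} translates normal networks into orderings of the leaves. The last three sections each depend on this translation, and can be read in any order. Section~\ref{sec:main} contains the main algorithm, Section~\ref{sec:linear} the linear-time algorithm, and Section~\ref{sec:hard} the hardness results.

\section{Preliminaries}\label{sec:prelim}

Our terminology mostly follows~\cite{bls}. Throughout, $X$ is a finite set of size $n\ge 2$, and all trees and networks are rooted.

\noindent {\bf Phylogenetic networks.} A \emph{phylogenetic network} $\cN$ on $X$ is an acyclic digraph without parallel edges that has exactly one vertex of in-degree zero, the \emph{root}, and whose vertices are of three kinds. A \emph{tree vertex} has in-degree at most one and out-degree two. A \emph{reticulation} has in-degree at least two and out-degree one. A \emph{leaf} has in-degree one and out-degree zero, and the set of leaves is $X$. The edges entering reticulations are \emph{reticulation edges}, and the others are \emph{tree edges}. If all reticulations have in-degree two, then $\cN$ is \emph{binary}. Each vertex counts as its own ancestor and descendant, and the \emph{cluster} $C(v)$ of a vertex $v$ is the set of leaves descended from it.

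\noindent {\bf Phylogenetic trees.} A \emph{binary phylogenetic $X$-tree} is a phylogenetic network on $X$ without reticulations, and $\cP$ always denotes a non-empty set of such trees. The non-leaf vertices of a tree are \emph{internal}. A \emph{pendant subtree} consists of a vertex and all of its descendants. We identify two trees if there is an isomorphism between them that fixes the leaves. For trees $A$ and $B$ with disjoint leaf sets, possibly single leaves, $(A,B)$ is the tree obtained by joining a new root to the roots of $A$ and $B$. We call $A$ and $B$ its \emph{halves}.

\noindent {\bf Tree-child and normal networks.} A network is \emph{tree-child} if every non-leaf vertex has a child that is not a reticulation. In such a network, every vertex is the start of a \emph{tree path}, that is, a possibly trivial directed path of tree edges that ends at a leaf. An edge $(u,v)$ is a \emph{shortcut} if there is a second directed path from $u$ to $v$, in which case $v$ is a reticulation. A tree-child network without shortcuts is \emph{normal}.

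\noindent {\bf Displaying.} Let $\cN$ be a tree-child network on $X$. A \emph{switching} of $\cN$ is a spanning tree obtained by retaining all tree edges and exactly one edge into each reticulation. Its leaf set is $X$, and suppressing its vertices of out-degree one \emph{yields} a binary phylogenetic $X$-tree $\cT$. The trees that arise in this way are \emph{displayed} by $\cN$, and they form its \emph{display set}. Given the switching, each internal vertex $t$ of $\cT$ corresponds to a tree vertex $\varphi(t)$ of $\cN$, and the two children of $t$ correspond to the two edges leaving $\varphi(t)$. The image of $\varphi$ is the set of tree vertices that retain both outgoing edges. We say that $\cP$ is \emph{normal compatible} if some normal network on $X$ displays every tree in $\cP$.

\noindent {\bf Hybridisation number.} The \emph{hybridisation number} $h(\cN)$ is the sum of $d^-(v)-1$ over the reticulations $v$ of $\cN$, where $d^-(v)$ is the in-degree of $v$. Its minimum over the normal networks on $X$ that display $\cP$ is denoted by $h_{\rm n}(\cP)$.

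\begin{lemma}\label{l:count}
A phylogenetic network $\cN$ on $X$ has $n-1+h(\cN)$ tree vertices and at most $2h(\cN)$ reticulation edges.
\end{lemma}

\begin{proof}
Suppose that there are $s$ tree vertices and $r$ reticulations. There are $h(\cN)+r$ reticulation edges, and $r\le h(\cN)$. Equating the sums of the out-degrees and in-degrees gives $2s+r=(s-1)+n+(h(\cN)+r)$.
\end{proof}

Running times refer to the usual random-access machine, with the leaves numbered $1,2,\ldots,n$. In particular, the size of $\cP$ as an input is $\Theta(n|\cP|)$.

\section{Orderings of the leaves that characterise normal compatibility}\label{sec:orderings}

In this section, we show that finding a normal network for $\cP$ amounts to finding a suitable linear ordering of $X$, and that any given ordering can be tested quickly.

Let $\prec$ be a linear ordering of $X$, and let $\cT\in\cP$. For a vertex $t$ of $\cT$, let $\mu(t)$ be the least leaf in its cluster. If $t$ is internal and its children have $\mu$-values $y$ and $x$, where $y\prec x$, then the \emph{label} of $t$ is $(y,x)$. For each $y\in X$, the vertices with $\mu$-value $y$ form a directed path ending at $y$. The second coordinates of the labels on this path, read from the top, form a possibly empty word $W_\cT(y)$. This is the lineage taxon string of~\cite{zhang23}. Each leaf other than the least occurs exactly once in the words of $\cT$.

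The \emph{lineage digraph} $G$ of $\cP$ and $\prec$ has vertex set $X$, and its edges are the labels that occur in at least one tree of $\cP$. We write $y\leadsto x$ if $G$ has a directed path of positive length from $y$ to $x$; this implies $y\prec x$. The \emph{weight} of $\prec$ is $|E(G)|-(n-1)$. We use two simple observations.

\begin{enumerate}[(O1)]
\item If $y$ is the least leaf in a cluster of a tree in $\cP$, then $y\leadsto x$ for every other leaf $x$ in that cluster.
\item If $x$ and $x'$ are out-neighbours of $y$ in $G$ and $x\leadsto x'$, then $x'$ has in-degree at least two in $G$.
\end{enumerate}

\noindent The first follows by induction on the size of the cluster. The second holds because a path from $x$ to $x'$ cannot visit $y$.

We call $\prec$ a \emph{normal ordering} for $\cP$ if, for each $y\in X$, there is a word $W(y)$ that lists the out-neighbours of $y$ in $G$, each exactly once, and has the following two properties.

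\begin{enumerate}[(N1)]
\item For each $\cT\in\cP$, the word $W_\cT(y)$ is a subsequence of $W(y)$.
\item If $x$ and $x'$ occur in $W(y)$ and $x\leadsto x'$, then $x$ occurs before $x'$.
\end{enumerate}

\noindent Note that whether $\prec$ is normal depends only on the labels that it assigns. The construction in the next proof is that of~\cite{zhang23}.

\begin{lemma}\label{l:build}
Let $\prec$ be a normal ordering for $\cP$ with lineage digraph $G$. Then $\cP$ is displayed by a normal network $\cN$ on $X$ that has one reticulation of in-degree $d$ for each vertex of $G$ of in-degree $d\ge 2$, and no other reticulations. In particular, $h(\cN)$ is the weight of $\prec$.
\end{lemma}

\begin{proof}
For each $y\in X$, form a directed path $L_y$ that has a vertex $[y,x]$ for each letter $x$ of $W(y)$, in order, followed by the leaf $y$. If $y$ has in-degree at least two in $G$, add one more vertex at the start of $L_y$. For each edge $(y,x)$ of $G$, add an edge from $[y,x]$ to the first vertex of $L_x$. Since $G$ is acyclic and the least leaf is its only source, the result is a phylogenetic network $\cN$ on $X$. Its reticulations are the additional first vertices. The edges of each $L_y$ are tree edges, and so $\cN$ is tree-child.

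Suppose that the edge from $[y,x]$ to $L_x$ is a shortcut. A second path between its ends must leave $L_y$ at a vertex $[y,x']$, where $x'$ occurs after $x$ in $W(y)$, and then travel from $L_{x'}$ to $L_x$. Thus $x'\leadsto x$, contrary to (N2). Hence $\cN$ is normal.

Let $\cT\in\cP$, and retain the edge from $[y,x]$ to $L_x$ precisely when $(y,x)$ is a label in $\cT$. Together with the paths $L_y$, these edges form a switching. By (N1), the retained edges leave $L_y$ in the order given by $W_\cT(y)$. Therefore the switching yields $\cT$, with $[y,x]$ corresponding to the vertex labelled $(y,x)$.
\end{proof}

For the converse, let $\cN$ be a tree-child network on $X$. For each non-leaf vertex, choose a child that is not a reticulation and call it \emph{preferred}. The edges to preferred children partition the vertex set into tree paths $L_y$, one ending at each leaf $y$. Let $r_y$ be the first vertex of $L_y$. An ordering $\prec$ of $X$ is \emph{associated} with this choice if $y\prec x$ whenever $r_y$ is a proper ancestor of $r_x$. Such an ordering is obtained from any topological ordering of $\cN$. If $u$ is a tree vertex on $L_y$, then its non-preferred child is $r_x$ for some $x$ with $y\prec x$, and we give $u$ the \emph{label} $(y,x)$.

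\begin{lemma}\label{l:read}
Let $\cN$ be a normal network on $X$. Make any choice of preferred children, and let $\prec$ be an associated ordering.
\begin{enumerate}[{\rm (i)}]
\item Distinct tree vertices of $\cN$ have distinct labels.
\item Suppose that a switching yields $\cT$, and let $t$ be an internal vertex of $\cT$. Then $t$ and $\varphi(t)$ have the same label, and the child of $t$ with the smaller $\mu$-value corresponds to the preferred child of $\varphi(t)$.
\item If $\cN$ displays $\cP$, then $\prec$ is a normal ordering for $\cP$ of weight at most $h(\cN)$. Furthermore, the in-degree of each $x\in X$ in the lineage digraph is at most $d^-(r_x)$, with equality if $\cP$ is the display set of $\cN$.
\item The size of the display set of $\cN$ is the product of the in-degrees of its reticulations.
\end{enumerate}
\end{lemma}

\begin{proof}
Two vertices labelled $(y,x)$ would both lie on $L_y$ and be parents of $r_x$. The edge from the higher one to $r_x$ would then be a shortcut. This proves (i).

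For (ii), let $u$ be any vertex on $L_y$. Every switching contains $L_y$, and so $y$ is below $u$ in the switching. A directed path from $u$ to a leaf $z\ne y$ enters $L_z$ at $r_z$, which implies that $y\prec z$. Hence $y$ is the least leaf below $u$ in the switching. Applying this to the two children of $\varphi(t)$ gives (ii).

For (iii), let $G$ be the lineage digraph. By (i) and (ii), each edge $(y,x)$ of $G$ is the label of exactly one vertex of $\cN$, and this vertex is a parent of $r_x$. This gives the bound on the in-degrees and, with Lemma~\ref{l:count}, the bound on the weight. If $\cP$ is the display set, then all labels of $\cN$ are edges of $G$, because each tree vertex retains both outgoing edges in some switching. So equality holds in this case.

Now let $W(y)$ list the out-neighbours $x$ of $y$ in the order in which the labels $(y,x)$ appear on $L_y$. Property (N1) follows from (ii). Suppose that $x'$ occurs before $x$ in $W(y)$ and that $x\leadsto x'$. Each edge $(z,z')$ of $G$ gives a directed path from $r_z$ to $r_{z'}$, and so $\cN$ has a directed path from $r_x$ to $r_{x'}$. Starting at the vertex $u$ labelled $(y,x')$, we can therefore follow $L_y$ to the vertex labelled $(y,x)$, move to $r_x$, and continue to $r_{x'}$. Thus $(u,r_{x'})$ is a shortcut, a contradiction. Hence (N2) holds.

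Finally, a switching contains a reticulation edge $(u,v)$ if and only if $u$ is in the image of $\varphi$. By (i) and (ii), this image is determined by the tree that the switching yields. So distinct switchings yield distinct trees, and (iv) follows.
\end{proof}

Part (iv) is well known for binary networks~\cite{iersel10,willson12}. Lemmas~\ref{l:build} and~\ref{l:read}(iii) together give the following characterisation.

\begin{theorem}\label{t:char}
A set $\cP$ of binary phylogenetic $X$-trees is normal compatible if and only if it has a normal ordering, and then $h_{\rm n}(\cP)$ is the minimum weight of such an ordering. Moreover, $\cP$ is displayed by a binary normal network on $X$ if and only if it has a normal ordering whose lineage digraph has all in-degrees at most two.
\end{theorem}

\begin{lemma}\label{l:test}
Let $\prec$ be an ordering of $X$ whose lineage digraph $G$ has $r$ vertices of in-degree at least two. In time $O(n|\cP|+r|E(G)|)$, we can decide whether $\prec$ is normal for $\cP$ and, if it is, construct the network of Lemma~\ref{l:build}.
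\end{lemma}

\begin{proof}
One traversal of each tree gives the labels and words, and radix sorting the labels gives $G$. This takes time $O(n|\cP|)$. Form a digraph on the vertex set $E(G)$ by joining $(y,x)$ to $(y,x')$ whenever $x$ immediately precedes $x'$ in some $W_\cT(y)$, or $x\leadsto x'$. Words satisfying (N1) and (N2) exist if and only if this digraph is acyclic, and a topological ordering then provides them. By (O2), edges of the second kind arise for only $r$ choices of $x'$. For each such $x'$, we find them in time $O(|E(G)|)$ by marking the ancestors of $x'$ in $G$ and scanning the out-neighbours of the in-neighbours of $x'$.
\end{proof}

\section{Finding a smallest normal network that displays a set of trees}\label{sec:main}

In this section, we prove the main result. A set $\cU\subseteq\{0,1\}^M$ is \emph{$(M,q)$-universal} if, for every set of at most $q$ coordinates, each assignment of bits to those coordinates is realised by some string in $\cU$. We need the following theorem of Naor, Schulman, and Srinivasan~\cite{naor95}.

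\begin{theorem}\label{t:nss}
For $M\ge q\ge 2$, an $(M,q)$-universal set of size $2^qq^{O(\log q)}\log M$ can be constructed deterministically in time $2^qq^{O(\log q)}M\log M$.
\end{theorem}

The algorithm treats each tree as a knockout tournament between its leaves. When two leaves meet for the first time, a bit decides whether the left or the right one goes through. If they meet again in another tree, the earlier result stands.

\medskip

\noindent {\sc Normal Hybridisation} \\
\noindent {\bf Input:} A set $\cP$ of binary phylogenetic $X$-trees and an integer $k\ge 1$. \\
\noindent {\bf Output:} A normal network $\cN$ on $X$ that displays $\cP$ and has $h(\cN)\le k$, or the statement that there is none.

\begin{enumerate}[{\bf Step 1.}]
\item For each internal vertex of each tree in $\cP$, call one child \emph{left} and the other \emph{right}. List these internal vertices as $t_1,t_2,\ldots$, one tree after another, with children before parents.

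\item Set $M=n-1+k$, and construct an $(M,\min\{2k,M\})$-universal set $\cU$.

\item For each string $b=b_1b_2\cdots b_M$ in $\cU$, do the following.
\begin{enumerate}[{\bf (a)}]
\item Let $G_b$ be the digraph on $X$ with no edges, and set $\nu(x)=x$ for each leaf $x$.

\item For $i=1,2,\ldots$, let $x$ and $x'$ be the $\nu$-values of the left and right child of $t_i$, respectively.
\begin{enumerate}[{\bf (i)}]
\item If $x$ and $x'$ are not adjacent in $G_b$, read the next bit of $b$. Add the edge $(x,x')$ if this bit is $0$, and the edge $(x',x)$ if it is $1$. If no bit is left, abandon $b$.
\item Set $\nu(t_i)$ to be the tail of the edge between $x$ and $x'$.
\end{enumerate}

\item If $G_b$ has a directed cycle, abandon $b$. Otherwise, let $\prec$ be a topological ordering of $G_b$.

\item If $\prec$ is normal for $\cP$, return the network of Lemma~\ref{l:build}.
\end{enumerate}

\item Return the statement that there is no such network.
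\end{enumerate}

\noindent If $b$ reaches Step~3(d), then induction along the list shows that $\nu(t_i)$ is the least leaf in the cluster of $t_i$ under every topological ordering of $G_b$. Hence all topological orderings of $G_b$ assign the same labels, and $G_b$ is their lineage digraph. Since $G_b$ has at most $M$ edges, their weight is at most $k$.

The next lemma is the key to correctness. It matters here that a bit selects a side rather than a named leaf. Which leaves meet at $t_i$ depends on the earlier bits but, in the runs that we consider, the vertex of the network governed by each bit does not.

\begin{lemma}\label{l:key}
Let $\cN$ be a normal network on $X$ that displays $\cP$ and has $h(\cN)\le k$. Then there are a string $b\in\cU$ and a choice of preferred children in $\cN$, with associated ordering $\prec^*$, such that $b$ reaches Step~3(d) and $\prec^*$ is a topological ordering of $G_b$.
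\end{lemma}

\begin{proof}
For each tree in $\cP$, fix a switching that yields it, so that $\varphi(t_i)$ is defined for all $i$. Let $u_1,u_2,\ldots,u_s$ be the distinct vertices among $\varphi(t_1),\varphi(t_2),\ldots$, in order of first appearance. By Lemma~\ref{l:count}, $s\le M$. For each $j$, take the first $t_i$ with $\varphi(t_i)=u_j$, and call the children of $u_j$ left and right according to the corresponding children of $t_i$. Let $J$ be the set of indices $j$ for which $u_j$ has a child that is a reticulation. None of these definitions involves a string $b$.

By Lemma~\ref{l:count}, $|J|\le\min\{2k,M\}$. So there is a string $b\in\cU$ such that, for each $j\in J$, we have $b_j=0$ precisely when the left child of $u_j$ is not a reticulation. For every $j\le s$, let the preferred child of $u_j$ be its left child if $b_j=0$, and its right child if $b_j=1$. This child is not a reticulation: for $j\in J$ by the choice of $b$, and for $j\notin J$ because neither child is. Complete the choice of preferred children arbitrarily, and let $\prec^*$ be an associated ordering. In the rest of the proof, $\mu$ and all labels refer to $\prec^*$.

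We claim that, after $t_1,\ldots,t_i$ have been processed in Step~3(b), the maps $\nu$ and $\mu$ agree on these vertices, and the edges of $G_b$ are exactly the labels of $\varphi(t_1),\ldots,\varphi(t_i)$. This is trivial for $i=0$. Suppose that it holds for $i-1$. Let $\varphi(t_i)=u_j$, and let $(y,x)$ be the label of $u_j$. By Lemma~\ref{l:read}(ii), the children of $t_i$ have $\nu$-values $y$ and $x$, and the child with value $y$ corresponds to the preferred child of $u_j$. By Lemma~\ref{l:read}(i), the leaves $x$ and $y$ are already adjacent if and only if $u_j$ has appeared before.

If $u_j$ has appeared before, then $(y,x)$ is already an edge. Otherwise, the current edges are the labels of $u_1,\ldots,u_{j-1}$. Exactly $j-1$ bits have then been read, and the algorithm reads $b_j$. As $t_i$ is the vertex used to define left and right at $u_j$, this bit selects the side of the preferred child, and the edge $(y,x)$ is added. In both cases, $\nu(t_i)=y=\mu(t_i)$. This proves the claim.

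Thus $b$ is not abandoned in Step~3(b), and every edge $(y,x)$ of $G_b$ satisfies $y\prec^*x$. The lemma follows.
\end{proof}

\begin{theorem}\label{t:main}
Let $\cP$ be a set of binary phylogenetic $X$-trees, where $|X|=n$.
\begin{enumerate}[{\rm (i)}]
\item Given $k\ge 0$, we can decide deterministically in time
$$4^{k+o(k)}\,|\cP|\,n\log n$$
whether $\cP$ is displayed by a normal network $\cN$ on $X$ with $h(\cN)\le k$, and construct one if so. The same holds if $\cN$ is required to be binary.
\item Given $D\ge 1$, we can decide deterministically in time
$$D^{2+o(1)}\,|\cP|\,n\log n$$
whether $\cP$ is displayed by a binary normal network on $X$ whose display set has size at most $D$. If so, we can construct one whose display set is as small as possible within the same time.
\end{enumerate}
\end{theorem}

\begin{proof}
If $k=0$, then a network exists precisely when $|\cP|=1$. So let $k\ge 1$, and apply {\sc Normal Hybridisation}. Every ordering tested in Step~3(d) has weight at most $k$. By Lemma~\ref{l:build}, any network that is returned therefore has the required properties.

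Conversely, suppose that a suitable network $\cN$ exists, and take $b$ and $\prec^*$ as in Lemma~\ref{l:key}. By Lemma~\ref{l:read}(iii), $\prec^*$ is normal for $\cP$. The ordering chosen for $b$ in Step~3(c) assigns the same labels as $\prec^*$, and so it is normal too. Hence a network is returned. For binary networks, we also abandon $b$ if $G_b$ has a vertex of in-degree greater than two. Any network returned is then binary and, if $\cN$ is binary, Lemma~\ref{l:read}(iii) shows that the string given by Lemma~\ref{l:key} is not abandoned.

For the running time, consider one string $b$. While the first tree is processed, $n-1$ edges with distinct heads are added to $G_b$. At most $k$ edges are added afterwards. Thus all in-degrees are at most $k+1$, and at most $k$ of them exceed one. Using lists of in-neighbours to test adjacency, Steps~3(a)--(c) take time $O(kn|\cP|)$. By Lemma~\ref{l:test}, Step~3(d) takes time $O(n|\cP|+k(n+k))$. By Theorem~\ref{t:nss}, $\cU$ has $4^{k+o(k)}\log n$ elements and is constructed in time $4^{k+o(k)}n\log n$. This proves (i).

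By Lemma~\ref{l:read}(iv), a binary normal network $\cN$ displays exactly $2^{h(\cN)}$ trees. So (ii) follows by applying the binary version of (i) with $k=0,1,\ldots,\lfloor\log_2D\rfloor$ until a network is found.
\end{proof}

The proof of Lemma~\ref{l:key} constrains at most $2k$ bits. A uniformly random string therefore succeeds with probability at least $4^{-k}$, and so universal sets can be avoided if randomisation is acceptable.

We close the section with temporal networks. A tree-child network is \emph{temporal} if its vertices can be given real-valued times that strictly increase along tree edges and are equal at the two ends of each reticulation edge (see~\cite{borst22,humphries13}). Such a network is normal, since a second path between the ends of a reticulation edge would begin with a tree edge.

\begin{corollary}\label{c:temporal}
Given $\cP$ and $k$, we can decide in time $4^{k+o(k)}|\cP|\,n\log n$ whether $\cP$ is displayed by a temporal tree-child network $\cN$ on $X$ with $h(\cN)\le k$.
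\end{corollary}

\begin{proof}
Replace Step~3(d) by the following test. Obtain $G_b^+$ from $G_b$ by adding an edge from each letter of each word $W_\cT(y)$ to the next letter, and accept if $G_b^+$ is acyclic. This takes time $O(n|\cP|)$.

Suppose that the test accepts. Take a topological ordering of $G_b^+$, and let each $W(y)$ list the out-neighbours of $y$ in $G_b$ in this order. Then (N1) and (N2) hold. In the network of Lemma~\ref{l:build}, give the vertices $[y,x]$, and the reticulation on $L_x$ if there is one, the position of $x$ in the ordering as their time. Give all leaves the time $n+1$. These times show that the network is temporal.

Conversely, suppose that $\cN$ exists, and apply Lemma~\ref{l:key}. Let $\theta(x)$ be the common time of the parents of $r_x$, where $\theta(x)=-\infty$ if $r_x$ is the root. A tree vertex labelled $(y,x)$ has time $\theta(x)$, and this time exceeds $\theta(y)$. Moreover, times strictly increase along $L_y$. By Lemma~\ref{l:read}(ii), $\theta$ therefore strictly increases along every edge of $G_b^+$, and the test accepts.
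\end{proof}

\section{Display sets of normal networks are recognised in linear time}\label{sec:linear}

In this section, we show that no search is needed if $\cP$ is to be the whole display set. As in~\cite{willson11}, we work down from the root and pass to maximal children. To reach linear time, we manipulate sets of pendant subtrees instead of clusters, and compare only their sizes. Here the \emph{size} of a tree is its number of leaves, and to \emph{reject} is to stop and report that $\cP$ is not the display set of a normal network.

\medskip

\noindent {\sc Display Set Recognition} \\
\noindent {\bf Input:} A set $\cP$ of binary phylogenetic $X$-trees. \\
\noindent {\bf Output:} A normal network on $X$ with display set $\cP$, if there is one.

\begin{enumerate}[{\bf Step 1.}]
\item Let $H$ be the digraph whose only vertex is the set $\cP$. The vertices of $H$ are called \emph{classes}. They will be pairwise disjoint sets of pendant subtrees, and the members of a class will have equal size.

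\item While there is an unprocessed class $\cS$ whose members have size at least two, process it as follows.
\begin{enumerate}[{\bf (a)}]
\item Among all halves of members of $\cS$, choose a largest one. Let $\ell$ be a leaf in the other half of the same member. Reject if some member of $\cS$ does not contain $\ell$.
\item Among the halves of members of $\cS$ that avoid $\ell$, let $\cS'$ be the set of those of maximum size. Define $\cS''$ in the same way from the halves that contain $\ell$.
\item For each of $\cS'$ and $\cS''$, reject if it meets a class without being equal to it. Otherwise, make it a class if it is not one already, and add an edge to it from $\cS$.
\end{enumerate}

\item For each class of in-degree at least two, redirect its incoming edges to a new vertex whose only child is that class. Identify each class $\{x\}$ with the leaf $x$. Reject unless the result is a tree-child network on $X$.

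\item Choose preferred children in this network, and let $\prec$ be an associated ordering. Reject unless the product of the non-zero in-degrees in the lineage digraph of $\cP$ and $\prec$ is $|\cP|$.

\item If $\prec$ is normal for $\cP$, return the network of Lemma~\ref{l:build}. Otherwise, reject.
\end{enumerate}

For the next lemma, let $\cN$ be a normal network with display set $\cP$. For a vertex $v$ of $\cN$ that is not a reticulation, let $\cS(v)$ be the set of pendant subtrees with leaf set $C(v)$ that occur in trees of $\cP$.

\begin{lemma}\label{l:halves}
Let $v$ be a tree vertex of $\cN$ with children $c_1$ and $c_2$. For $i\in\{1,2\}$, let $v_i$ be the child of $c_i$ if $c_i$ is a reticulation, and let $v_i=c_i$ otherwise.
\begin{enumerate}[{\rm (i)}]
\item Neither of $C(v_1)$ and $C(v_2)$ contains the other.
\item No other tree vertex has cluster $C(v)$. If a vertex $t$ of a tree in $\cP$ has cluster $C(v)$, then $\varphi(t)=v$.
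\item Each member of $\cS(v)$ has the form $(S_1,S_2)$, where the leaf set of $S_i$ is contained in $C(v_i)$. For $i\in\{1,2\}$, every member of $\cS(v_i)$ occurs as $S_i$ in some member of $\cS(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_i$ be a tree path from $c_i$ to a leaf $\ell_i$. Each vertex of $Q_i$ other than $c_i$ has only one parent. So every ancestor of $\ell_i$ either lies on $Q_i$ or is a proper ancestor of $c_i$. As $\cN$ has no shortcut, neither of $c_1$ and $c_2$ is an ancestor of the other. Hence $\ell_1\notin C(c_2)$ and $\ell_2\notin C(c_1)$, which proves (i).

It also follows that a vertex $u$ with $\ell_1,\ell_2\in C(u)$ lies on neither $Q_1$ nor $Q_2$. It is therefore a proper ancestor of both $c_1$ and $c_2$. One of these has $v$ as its only parent, and so $u$ is an ancestor of $v$. In particular, two tree vertices with the same cluster are ancestors of each other, and hence are equal. Now let $t$ have cluster $C(v)$, and set $u=\varphi(t)$. Since $C(v)\subseteq C(u)$, the vertex $u$ is an ancestor of $v$. On the other hand, the cluster of $t$ contains the ends of tree paths from both children of $u$. The same argument with $u$ and $v$ interchanged shows that $v$ is an ancestor of $u$. This proves (ii), and the first statement in (iii) follows.

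For the second statement, take $i=1$ and $S\in\cS(v_1)$, and consider a switching that yields a tree with pendant subtree $S$. By (ii), or trivially if $v_1$ is a leaf, $S$ is yielded by the part of the switching below $v_1$. This part contains every descendant $w$ of $v_1$ in $\cN$, because the end of a tree path from $w$ is below both $w$ and $v_1$ in the switching.

Modify the switching as follows. Leave the edges into proper descendants of $v_1$ unchanged. Retain $(v,c_1)$ and $(v,c_2)$, which is possible as neither $c_1$ nor $c_2$ is a proper descendant of $v_1$. For every other reticulation descended from $v$, retain an edge whose tail is a descendant of $v$. All descendants of $v$ are now below $v$, and the part below $v_1$ is as before. So the new switching yields a tree containing a member of $\cS(v)$ with $S_1=S$.
\end{proof}

\begin{theorem}\label{t:linear}
Let $\cP$ be a set of binary phylogenetic $X$-trees, where $|X|=n$. In time $O(n|\cP|)$, {\sc Display Set Recognition} decides whether $\cP$ is the display set of a normal network on $X$ and, if so, returns the unique such network.
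\end{theorem}

\begin{proof}
A returned network is normal and displays $\cP$. By Step~4 and Lemmas~\ref{l:build} and~\ref{l:read}(iv), it displays exactly $|\cP|$ trees. Its display set is therefore $\cP$.

Conversely, let $\cP$ be the display set of a normal network $\cN$. By Lemma~\ref{l:halves}(iii) and induction from the leaves, the sets $\cS(v)$ are non-empty. By parts (i) and (ii), they are pairwise disjoint. If $v$ is the root, then $\cS(v)=\cP$.

Suppose that Step~2 processes $\cS(v)$ for a tree vertex $v$. By Lemma~\ref{l:halves}(iii), we may assume that the half chosen in Step~2(a) has leaf set $C(v_1)$. Then $\ell\in C(v)-C(v_1)$, and so $\ell$ lies in $S_2$ for every member $(S_1,S_2)$ of $\cS(v)$. Applying Lemma~\ref{l:halves}(iii) again, we get $\cS'=\cS(v_1)$ and $\cS''=\cS(v_2)$. By induction, Step~2 does not reject, and it ends with $H$ equal to the digraph obtained from $\cN$ by contracting the edge leaving each reticulation. Step~3 then recovers $\cN$. In particular, $\cN$ is determined by $\cP$. By Lemma~\ref{l:read}(iii) and (iv), Steps~4 and~5 do not reject, and so the algorithm returns $\cN$.

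It remains to bound the running time on an arbitrary input. We first give the pendant subtrees integer identifiers, equal subtrees receiving equal identifiers, by the following standard method (see~\cite{downey80}). Treat the vertices of all trees in order of increasing height. Group the vertices of each height by the smaller identifier of their children and then, within each group, by the larger. If the arrays used for grouping are allocated once and only the entries touched are cleared, this takes time $O(n|\cP|)$ in total. For each identifier, store the size, the two halves, and one occurrence of the subtree. With a depth-first numbering of each tree, we can then test in constant time whether a pendant subtree contains a given leaf.

Record the class of each identifier and the cardinality of each class. Processing a class $\cS$ now takes time $O(|\cS|)$. As the classes are disjoint, Steps~1--3 take time $O(n|\cP|)$. So does Step~4, where we stop multiplying once the product exceeds $|\cP|$. Suppose that Step~5 is reached, and let $d_1,\ldots,d_r$ be the in-degrees greater than one in the lineage digraph $G$. Their product is $|\cP|$, and so $\sum_i(d_i-1)<|\cP|$. Thus $r\le\min\{n,|\cP|\}$ and $|E(G)|\le n+|\cP|$. By Lemma~\ref{l:test}, Step~5 also takes time $O(n|\cP|)$.
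\end{proof}

By uniqueness, $\cP$ is the display set of a binary normal network precisely when the algorithm returns a network that is binary. Hence the problem of~\cite[Theorem~3.4]{bls} is also solved in time $O(n|\cP|)$.

\section{Normal compatibility is NP-complete for three trees}\label{sec:hard}

In this section, we give a reduction from {\sc 3-SAT} in two stages. We first express satisfiability as the problem of orienting a graph so that certain directed paths are avoided. We then encode the graph by three trees.

Let $\Phi$ be a formula in conjunctive normal form in which each clause has three literals, on three distinct variables. Define a graph $\Gamma$, a \emph{rank} for each of its edges, and a set $F$ of \emph{forbidden} ordered pairs of vertices as follows. For each variable $z$, there are vertices $z$ and $\bar z$, joined by an edge of rank $5$. For each clause $c$, with literals $\lambda_1,\lambda_2,\lambda_3$, there are four new vertices $c_0,c_1,c_2,c_3$ and the forbidden pair $(c_0,c_3)$. In addition, for each $j\in\{1,2,3\}$, there are
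\begin{enumerate}[(i)]
\item an edge $\{c_{j-1},c_j\}$ of rank $j$ and an edge $\{c_{j-1},\lambda_j\}$ of rank $4$, and
\item the forbidden pairs $(\lambda_j,c_{j-1})$ and $(c_j,\bar\lambda_j)$.
\end{enumerate}
In an orientation of $\Gamma$, a directed path from $a$ to $b$ is \emph{forbidden} if $(a,b)\in F$. It is \emph{increasing} if the ranks of its edges strictly increase.

\begin{lemma}\label{l:orient}
If $\Phi$ is satisfiable, then $\Gamma$ has an acyclic orientation with no forbidden path. If $\Gamma$ has an orientation with no increasing forbidden path, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Take a satisfying assignment. Direct each edge of rank $5$ towards its true literal, and each edge of rank $4$ towards its literal. Direct $\{c_{j-1},c_j\}$ towards $c_{j-1}$ if $\lambda_j$ is true, and towards $c_j$ otherwise. No edge leads from a literal to a clause vertex. Hence the orientation is acyclic, and there is no path from $\lambda_j$ to $c_{j-1}$. There is no path from $c_0$ to $c_3$, because $c$ has a true literal. Since the variables of $c$ are distinct, a path from $c_j$ to $\bar\lambda_j$ would have to be $c_j,c_{j-1},\lambda_j,\bar\lambda_j$. Its first edge requires $\lambda_j$ to be true, and its last edge requires $\lambda_j$ to be false. So there is no forbidden path.

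Now take an orientation with no increasing forbidden path, and declare the head of each edge of rank $5$ to be true. Let $c$ be a clause. As $(c_0,c_3)\in F$, there is a $j$ for which $\{c_{j-1},c_j\}$ is directed towards $c_{j-1}$. As $(\lambda_j,c_{j-1})\in F$, the edge $\{c_{j-1},\lambda_j\}$ is directed towards $\lambda_j$. If $\lambda_j$ were false, then $c_j,c_{j-1},\lambda_j,\bar\lambda_j$ would be an increasing forbidden path. Hence $c$ is satisfied.
\end{proof}

We now construct the trees. Each vertex $a$ of $\Gamma$ receives a list of leaves, called its \emph{ports}, which consists of the following four blocks in order:
\begin{enumerate}[(1)]
\item a leaf $s_f$ for each $f\in F$ with first coordinate $a$;
\item a leaf $u_f$ for each $f\in F$ with first coordinate $a$;
\item a leaf $q_{a,e}$ for each edge $e$ incident with $a$, in non-decreasing order of rank;
\item a leaf $v_f$ for each $f\in F$ with second coordinate $a$.
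\end{enumerate}
Suppressing $a$ from the notation, write this list as $p_1,\ldots,p_m$, and introduce further leaves $w_1,\ldots,w_{m+1}$ for $a$. Let each of $A_{m+1}$, $B_{m+1}$, and $K_{m+1}$ be the single leaf $w_{m+1}$ and, for $i=m,m-1,\ldots,1$, set
$$A_i=(p_i,(w_i,A_{i+1})),\qquad B_i=(w_i,(p_i,B_{i+1})),\qquad K_i=(w_i,K_{i+1}).$$
Lastly, introduce a leaf $g_e$ for each edge $e$ of $\Gamma$ and a leaf $g_f$ for each $f\in F$. Let $X$ be the set of all these leaves.

Fix any binary tree $R$ with one leaf for each vertex of $\Gamma$, each edge of $\Gamma$, and each forbidden pair. Obtain binary phylogenetic $X$-trees $\cT_1$, $\cT_2$, and $\cT_3$ from $R$ by replacing its leaves according to the following table, and let $\cP_\Phi=\{\cT_1,\cT_2,\cT_3\}$.
$$
\begin{array}{l|ccc}
\text{leaf of }R & \cT_1 & \cT_2 & \cT_3\\ \hline
\text{vertex }a & A_1 & B_1 & K_1\\
\text{edge }e=\{a,b\} & g_e & g_e & (g_e,(q_{a,e},q_{b,e}))\\
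\text{pair }f\in F & g_f & g_f & (g_f,((s_f,u_f),v_f))
\end{array}
$$

Informally, $\cT_1$ and $\cT_2$ force the lineage digraph to pass through the ports of each vertex in order. The cherries $(q_{a,e},q_{b,e})$ of $\cT_3$ orient $\Gamma$, and the subtrees $((s_f,u_f),v_f)$ turn increasing forbidden paths into shortcuts. The next lemma provides the forcing.

\begin{lemma}\label{l:ladder}
Suppose that $(p,(w,A))$ and $(w,(p,B))$ are pendant subtrees of trees in a set $\cP$, where $p$ and $w$ are leaves, and $A$ and $B$ have the same leaf set $Z$. Then, in every normal ordering for $\cP$, both $p$ and $w$ precede all leaves in $Z$.
\end{lemma}

\begin{proof}
Let $z$ be the least leaf in $Z$. By symmetry, we may assume that $p\prec w$. Suppose that $z\prec w$.

If $z\prec p$, then the top two internal vertices of the first subtree have labels $(z,p)$ and $(z,w)$, in this order, while those of the second have labels $(z,w)$ and $(z,p)$. As $W(z)$ has no repeated letter, this contradicts (N1).

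If $p\prec z$, then the top two internal vertices of the second subtree have labels $(p,w)$ and $(p,z)$. By (N1), $w$ occurs before $z$ in $W(p)$. But the root of $(w,A)$ has label $(z,w)$, and so $z\leadsto w$. This contradicts (N2).
\end{proof}

\begin{lemma}\label{l:sound}
If $\cP_\Phi$ is normal compatible, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:char}, $\cP_\Phi$ has a normal ordering $\prec$. Let $G$ be its lineage digraph, and consider the ports of a vertex of $\Gamma$. By Lemma~\ref{l:ladder} applied to $A_i$ and $B_i$, the port $p_i$ is the least leaf of the pendant subtree $(p_i,B_{i+1})$ of $\cT_2$. Hence, by (O1),
\begin{equation}\label{e:chain}
p_i\leadsto p_j\quad\text{whenever } i<j.
\end{equation}

Direct each edge $e=\{a,b\}$ of $\Gamma$ from $a$ to $b$ if $q_{a,e}\prec q_{b,e}$. In this case, $(q_{a,e},q_{b,e})$ is a label in $\cT_3$ and hence an edge of $G$. Suppose that, for some $f=(a,b)\in F$, there is an increasing path from $a$ to $b$. Let its vertices be $a=a_0,a_1,\ldots,a_l=b$ and its edges be $e_1,\ldots,e_l$. By the order of the ports and~\eqref{e:chain},
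$$s_f\leadsto u_f\leadsto q_{a_0,e_1}\leadsto q_{a_1,e_1}\leadsto\cdots\leadsto q_{a_{l-1},e_l}\leadsto q_{a_l,e_l}\leadsto v_f.$$
In particular, $s_f\prec u_f\prec v_f$. The subtree $((s_f,u_f),v_f)$ of $\cT_3$ and (N1) now show that $v_f$ occurs before $u_f$ in $W(s_f)$. Since $u_f\leadsto v_f$, this contradicts (N2). So there is no increasing forbidden path, and $\Phi$ is satisfiable by Lemma~\ref{l:orient}.
\end{proof}

\begin{lemma}\label{l:complete}
If $\Phi$ is satisfiable, then $\cP_\Phi$ is displayed by a binary normal network on $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:orient}, we can fix an acyclic orientation of $\Gamma$ with no forbidden path. Call the leaves $g_e$, the leaves $g_f$, and the leaf $w_1$ of each vertex of $\Gamma$ \emph{anchors}. For a vertex of $\Gamma$ whose first block of ports is $p_1,\ldots,p_d$, where possibly $d=0$, call
$$p_1,w_2,\ldots,p_d,w_{d+1}\qquad\text{and}\qquad p_{d+1},w_{d+2},\ldots,p_m,w_{m+1}$$
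its \emph{early} and \emph{late} sequences, respectively. Define $\prec$ by listing the anchors in any order, then the early sequences one after another, and then the late sequences according to a topological ordering of the oriented graph $\Gamma$.

The least leaf of each subtree substituted into $R$ is its anchor. So each internal vertex of $R$ has the same label in all three trees, and this label is a pair of anchors. These vertices contribute a common prefix $U(y)$, consisting of anchors, to the three words of each anchor $y$. Let $U(y)$ be empty for all other leaves. After the prefix $U(y)$, the words are as follows, where $\varepsilon$ is the empty word and $1\le i\le m$.
$$
\begin{array}{l|ccc|c}
y & \cT_1 & \cT_2 & \cT_3 & W(y)\\ \hline
w_i & p_i\,w_{i+1} & p_i & w_{i+1} & p_i\,w_{i+1}\\
w_{m+1} & \varepsilon & \varepsilon & \varepsilon & \varepsilon\\
p_i & \varepsilon & w_{i+1} & Y(p_i) & w_{i+1}\,Y(p_i)\\
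g_e,\ e\text{ with tail }a & \varepsilon & \varepsilon & q_{a,e} & q_{a,e}\\
g_f & \varepsilon & \varepsilon & s_f & s_f
\end{array}
$$
Here $Y(s_f)=v_f\,u_f$, while $Y(q_{a,e})=q_{b,e}$ if $e$ is directed from $a$ to $b$, and $Y(p)=\varepsilon$ for every other port $p$. Define $W(y)$ to be $U(y)$ followed by the entry in the last column. Then (N1) holds.

In the lineage digraph $G$, each anchor has in-degree at most one. The in-neighbours of $w_{i+1}$ are $w_i$ and $p_i$, and those of $p_i$ are $w_i$ and one leaf arising from $\cT_3$. So all in-degrees are at most two and, by Theorem~\ref{t:char}, it remains to check (N2).

Suppose that $x'$ occurs before $x$ in some $W(y)$ and that $x\leadsto x'$. Then $x\prec x'$ and, by (O2), $x'$ is not an anchor. Thus $x'$ and $x$ both occur in an entry of the last column. By the definition of $\prec$, any two letters of such an entry occur in increasing order, except possibly for $v_f$ and $u_f$. Hence $x=u_f$ and $x'=v_f$ for some $f=(a,b)\in F$.

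Now $u_f$ belongs to the late sequence of $a$, and $v_f$ to that of $b$. By the table, an edge of $G$ whose tail is in the late sequence of a vertex $a'$ has its head either in the same sequence or in the late sequence of an out-neighbour of $a'$ in $\Gamma$. So a path from $u_f$ to $v_f$ in $G$ gives a directed path from $a$ to $b$ in $\Gamma$. This path is forbidden, a contradiction.
\end{proof}

\begin{theorem}\label{t:hard}
It is NP-complete to decide whether three binary phylogenetic $X$-trees are displayed by a normal network on $X$. The same holds if the network is required to be binary.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:char} and Lemma~\ref{l:test}, both problems are in NP, with an ordering of $X$ as the certificate. The set $\cP_\Phi$ can be constructed from $\Phi$ in polynomial time. By Lemmas~\ref{l:sound} and~\ref{l:complete}, it is a yes-instance of either problem if and only if $\Phi$ is satisfiable.
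\end{proof}

The number of trees in Theorem~\ref{t:hard} is best possible, since any two trees are normal compatible~\cite[Theorem~4.2]{bls}. We end by showing that the reduction also limits any improvement of Theorem~\ref{t:main}. By the sparsification lemma of Impagliazzo, Paturi, and Zane~\cite{impagliazzo01}, the Exponential Time Hypothesis implies that {\sc 3-SAT} on formulas with $N$ clauses cannot be solved in time $2^{o(N)}$. Requiring three distinct variables in each clause increases $N$ by at most a constant factor.

\begin{corollary}\label{c:eth}
Assume the Exponential Time Hypothesis. Then, even for $|\cP|=3$, the problems in Theorem~\ref{t:main}(i) cannot be solved in time $2^{o(k)}n^{O(1)}$, and the problem in Theorem~\ref{t:main}(ii) cannot be solved in time $D^{o(1)}n^{O(1)}$.
\end{corollary}

\begin{proof}
Let $\Phi$ have $N$ clauses and no unused variables. Then $\Gamma$ and $F$ have size $O(N)$, and so $n=O(N)$. If $\Phi$ is satisfiable, then the binary network obtained in Lemma~\ref{l:complete} has at most $n$ reticulations, by Lemma~\ref{l:build}. If $\Phi$ is not satisfiable, then no normal network displays $\cP_\Phi$. An algorithm with one of the stated running times, applied to $\cP_\Phi$ with $k=n$ or $D=2^n$, would therefore decide satisfiability in time $2^{o(N)}$.
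\end{proof}

\end{document}
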